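\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\FG}{F_{\mathrm{GUE}}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\erfc}{erfc}
\allowdisplaybreaks

\title{The endpoint of half-space last passage percolation\\ across the depinning transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the joint law of the passage time and the endpoint of the point-to-line geodesic in half-space exponential last passage percolation. At finite size the density is a double contour integral. In the critical window of the depinning transition, and in the unbound phase, it converges in total variation to an explicit density built from the Lax pair of Painlev\'e II. This produces the one-parameter family of endpoint laws anticipated by Barraquand and Le Doussal. We give two applications: we confirm the degeneration they predicted on the bound side, and we show that the density at the wall is governed by the derivative of the Baik--Ben Arous--P\'ech\'e distribution in its parameter.
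\end{abstract}

\section{Introduction}

Last passage times in a half-quadrant are defined by the recursion
\begin{equation}
G(i,j) = w_{ij} + \max\{G(i-1,j), G(i,j-1)\}, \qquad 1 \le j \le i,
\end{equation}
with $G=0$ outside that region. The $w_{ij}$ are independent exponential variables, of rate $1$ for $i>j$ and of rate $\frac12+c>0$ on the \emph{wall} $i=j$. The point-to-line passage time and its almost surely unique \emph{endpoint} are
\begin{equation}
M = \max_{0 \le k < N} G(N+1+k, N-k), \qquad K = \operatorname*{argmax}_{0 \le k < N} G(N+1+k, N-k).
\end{equation}
The wall binds the optimal path for $c<0$ and releases it for $c>0$, and $K$ is the order parameter of this transition. In this paper we find the joint law of $(K,M)$ and its scaling limit.

\paragraph{Background.} The depinning of a directed polymer by bulk disorder was discovered by Kardar~\cite{kar}. The law of $M$ is well understood. Baik and Rains~\cite{br1} identified it, for geometric weights, with that of a point-to-point passage time in a full quadrant; see Bisi--Zygouras~\cite{bz} for an approach through symplectic characters and Barraquand--Wang~\cite{bw} for positive temperature. For $c$ of order $N^{-1/3}$ it converges to the Baik--Ben Arous--P\'ech\'e (BBP) distribution~\cite{bbp}.

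Much less is known about $K$. Without a wall, the limiting endpoint law was computed by Moreno Flores--Quastel--Remenik~\cite{mqr} and Schehr~\cite{sch}, whose formulae were matched in~\cite{bls}; see also~\cite{nr,liu}. For non-intersecting Brownian paths with free ends, a close relative of the case $c=0$, Rambeau and Schehr~\cite{rs} located the maximum for two paths. With a wall, the endpoint has been described in the bound phase, where stationary measures apply, by Barraquand--Le Doussal~\cite{bld} and Das--Zhu~\cite{daz}. Barraquand and Le Doussal note that a direct computation of the endpoint law is not available. They predict a one-parameter family of laws describing it around the critical point, which should degenerate on the bound side to the density
\begin{equation} \label{eq:pi}
\Pi(\eta) = \sqrt{\frac{2}{\pi \eta}}\, e^{-\eta/2} - \erfc \sqrt{\eta/2}, \qquad \eta>0,
\end{equation}
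of the location of the maximum of a Brownian motion with drift $-1$. Since then the half-space KPZ fixed point, Airy line ensembles and directed landscape have been constructed; see~\cite{zha,dsy,dz} and references therein. These suggest a variational description of the limiting endpoint. To our knowledge its law has not been computed for any value of the boundary parameter.

\paragraph{Main results.} We summarize the results here and state them in full in the body of the paper. Put $\sigma = 2^{4/3}N^{1/3}$.

\medskip
\textbf{Theorem A.} For all $N$ and $c$, the joint density of $(K,M)$ is an explicit double contour integral.
\medskip

See Theorem~\ref{thm:finite}, which allows inhomogeneous rates.

\medskip
\textbf{Theorem B.} If $\sigma c \to \varpi \in (-\infty,+\infty]$, then $\big(4K/\sigma^2, (M-4N)/\sigma\big)$ has a limit law with an explicit density $f_\varpi(x,s)$, expressed through the Lax pair of the Hastings--McLeod solution of Painlev\'e II.
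\medskip

This is our principal result, proved as Theorem~\ref{thm:limit} and Proposition~\ref{prop:lax}. The value $\varpi=+\infty$ covers every fixed $c>0$. The last two results are applications of the formula. Let $(X,\chi)$ have density $f_\varpi$, and let $\Phi_\varpi$ be the distribution function of $\chi$.

\medskip
\textbf{Theorem C.} As $\varpi \to -\infty$, the variable $2\varpi^2 X$ converges to the law~\eqref{eq:pi} and becomes independent of the Gaussian fluctuations of $\chi$.

\medskip
\textbf{Theorem D.} For real $\varpi$ we have $\sqrt{\pi x}\, f_\varpi(x,s) \to \partial_\varpi \Phi_\varpi(s)$ as $x \downarrow 0$.
\medskip

These are Theorems~\ref{thm:bound} and~\ref{thm:wall}. Theorems B and C settle the prediction of~\cite{bld} for exponential last passage percolation. They do not address the universality that is also expected there.

We borrow two ideas. Reading an interlacing array under a ceiling as a symplectic pattern comes from~\cite{bz}, and locating a maximum by perturbing the ceiling at one place comes from~\cite{rs,mqr}. The new step handles the resulting Pfaffian perturbation without inverting a skew form. We expand the perturbation in a sine integral, and this turns the density of $(K,M)$ into a superposition of distribution functions of $M$ in which one rate has been made imaginary.

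\paragraph{Outline.} Section~\ref{sec:prelim} collects what we need about the law of $M$. Theorem A is proved in Section~\ref{sec:finite} and Theorem B in Section~\ref{sec:asym}. Theorems C and D occupy Section~\ref{sec:appl}, and Section~\ref{sec:concl} lists some open directions.

\paragraph{Notations.} The letter $\eps$ is a sign, and $\sum_\eps$ runs over $\pm$. For a real vector, $|\cdot|$ is the sum of its entries. We write $\Delta(b)=\prod_{i<l}(b_l-b_i)$ and $S_z(x)=\sinh(zx)/z$. The contour $\Gamma$ consists of the arc $|w|=1$, $|\arg w| \le \pi/5$ and the rays $\arg w = \pm\pi/5$, $|w| \ge 1$, and $R\Gamma$ is its dilate by $R$. The contour $\mathcal{C}$ consists of the rays $\arg w = \pm \pi/3$. These contours and $\im\R$ are oriented upwards.

\section{Arrays, symplectic characters and Hankel operators} \label{sec:prelim}

\subsection{Interlacing arrays}

Fix positive $a=(a_1,\dots,a_N)$ and $c>-\min a_r$, and put $a_{2N+1-r}=a_r$. For $i+j \le 2N+1$, give $w_{ij}$ the rate $a_i+a_j$ if $i>j$ and $a_i+c$ if $i=j$. The model of the introduction is $a_r=\frac12$. The product of all the rates is
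\[
C(a) = \prod_{i=1}^N (a_i+c) \prod_{i,j=1}^N (a_i+a_j).
\]
Write $\mu \prec \lambda$ for $\lambda_1 \ge \mu_1 \ge \lambda_2 \ge \cdots$, and consider arrays $\emptyset=\mu^0 \prec \lambda^1 \succ \mu^1 \prec \cdots \prec \lambda^N \succ \mu^N$ with $\lambda^r,\mu^r \in \R_{\ge0}^r$.

\begin{prop} \label{prop:array}
The vector $(G(2N+1-r,r))_{r=1}^N$ has the law of $(\lambda^r_1)_{r=1}^N$ under the density
\begin{equation} \label{eq:array}
C(a) \exp\Big( -c\sum_{i}(-1)^{i-1}\mu^N_i - \sum_{r} a_r\big(2|\lambda^r|-|\mu^{r-1}|-|\mu^r|\big) \Big).
\end{equation}
\end{prop}

\begin{proof}
Take geometric weights with parameters $q_iq_j$ off the wall and $\gamma q_i$ on it. The same statement then holds for integer arrays with mass
$\gamma^{\mu^N_1-\mu^N_2+\cdots}\prod_r q_r^{2|\lambda^r|-|\mu^{r-1}|-|\mu^r|}$ times the product of $(1-\text{parameter})$ over all cells. This is the Pfaffian Schur process description of the model~\cite[Section 3]{bbcs}; see also~\cite{si}. Put $q_r=e^{-\delta a_r}$, $\gamma=e^{-\delta c}$ and let $\delta \to 0$. There are $N(N+1)$ cells and as many coordinates, so on each compact set $\{\max_r \lambda^r_1 \le m\}$ we obtain Riemann sums for~\eqref{eq:array}.
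\end{proof}

Fix $m>0$ and substitute $x^r=m-\mu^r$, $\xi^r=m-\lambda^r$ coordinatewise. The event $M \le m$ becomes $\xi^r_1 \ge 0$ for all $r$, and nonnegativity of the array reduces to $x^N_N \le m$. Level $r$ contributes the factor $e^{-ma_r}$ times the operator
\[
(\mathcal{T}_r\Psi)(x) = \iint \Psi(x')\, e^{a_r(2|\xi|-|x'|-|x|)}\, \dx x'\, \dx \xi .
\]
Here $x' \in \R^{r-1}$ and $\xi,x \in \R^r$, and the domain is $\xi_i \le x'_i \le \xi_{i+1}$, $x_{i-1} \le \xi_i \le x_i$, with $x_0=0$. Let $\mathcal{T}^\circ_r$ be the same operator with $\xi_1$ frozen at $0$ instead of integrated.

\begin{lem} \label{lem:step}
Let $\Psi(x')=\det[\phi_l(x'_i)]_{l,i=1}^{r-1}$. Put $\psi_0=S_{a_r}$, and for $l \ge 1$ let $\psi_l$ be any solution of $\psi_l''-a_r^2\psi_l=\phi_l$ with $\psi_l(0)=0$. Then, with rows $l=0,\dots,r-1$,
\[
\mathcal{T}_r\Psi = \det[\psi_l(x_i)], \qquad
\mathcal{T}^\circ_r\Psi = \partial_t\big|_{t=0} \det\big[\psi_l(x_i)+t\,\psi_l'(0)e^{-a_rx_i}\big].
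\]
\end{lem}

\begin{proof}
Let $\theta_l=\psi_l'+a_r\psi_l$. Then $\theta_0=e^{a_rx}$ and $(e^{-a_rx}\theta_l)'=e^{-a_rx}\phi_l$, so the integral of $\Psi(x')e^{-a_r|x'|}$ over $x'$ is $e^{-a_r|\xi|}\det[\theta_l(\xi_i)]$. The function $D_l=e^{a_rx}\psi_l$ has derivative $e^{a_rx}\theta_l$ and vanishes at $0$. Integrating over $\xi$ therefore gives $e^{-a_r|x|}\det[D_l(x_i)-D_l(x_{i-1})]=\det[\psi_l(x_i)]$.

Freezing $\xi_1$ replaces the first column of differences by $\theta_l(0)=\psi_l'(0)$. The same effect is obtained by adding $t\psi_l'(0)$ to $D_l(x_i)$ for all $i \ge 1$ and differentiating in $t$.
\end{proof}

\subsection{The law of the passage time}

For $\phi_1,\dots,\phi_N \in L^2(0,m)$ put
\[
Z[\phi_1,\dots,\phi_N] = \int_{0<x_1<\dots<x_N<m} \det[\phi_l(x_i)]\, e^{-c\sum_i(-1)^{i-1}(m-x_i)}\, \dx x ,
\]
and define
\begin{equation} \label{eq:F}
F(a) = C(a)\, e^{-m|a|}\, \frac{Z[S_{a_1},\dots,S_{a_N}]}{\Delta(a_1^2,\dots,a_N^2)} .
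\end{equation}
For a list $b$ of $n$ complex numbers put
\[
d_\eps(b) = \frac{1}{\Delta(b)} \det\big[ b_i^{\,p}\,(1+\eps(-1)^p e^{-mb_i}) \big]_{1 \le i \le n,\ 0 \le p<n}, \qquad d_\eps(\emptyset)=1 .
\]
Both $F$ and $d_\eps$ are symmetric entire functions, with $|a|=\sum a_r$ also for complex $a$. The next statement is a continuous form of identities found in~\cite{br1,bz}, followed by a factorization in the manner of~\cite{ck}.

\begin{prop} \label{prop:M}
We have $\PP(M \le m)=F(a)$, and for all complex $a$,
\begin{equation} \label{eq:factor}
F(a) = \tfrac12 \sum_\eps d_\eps(a,c)\, d_{-\eps}(a).
\end{equation}
For positive $a$, moreover, $0<\PP(M \le m) \le d_+(a)d_-(a)$.
\end{prop}

\begin{proof}
By continuity we may take generic parameters. Since $(\partial^2-a_r^2)S_{a_l}=(a_l^2-a_r^2)S_{a_l}$, iterating Lemma~\ref{lem:step} gives $\PP(M \le m)=F(a)$.

For~\eqref{eq:factor} we use an identity between symplectic characters and a rectangular Schur polynomial, which follows from~\cite{kra} and is stated in this form in~\cite[Section 1]{bz}:
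\begin{equation} \label{eq:kratt}
\sum_{\nu \subseteq (L^N)} \gamma^{\sum_i(-1)^{i-1}(L-\nu_{N+1-i})}\, sp_\nu(t_1^{\pm1},\dots,t_N^{\pm1}) = s_{(L^N)}(t_1^{\pm1},\dots,t_N^{\pm1},\gamma).
\end{equation}
Take $t_l=e^{\delta a_l}$, $\gamma=e^{-\delta c}$ and $L=\lfloor m/\delta \rfloor$, multiply by $\delta^{N(N+1)}$, and let $\delta \to 0$. Below, ``const'' is a nonzero number depending only on $N$.

By Weyl's formula, $sp_\nu=\det[\sinh(\delta a_l(\nu_{N+1-i}+i))]/\det[\sinh(\delta a_l i)]$. The denominator is asymptotic to $\text{const}\cdot\delta^{N^2}\Delta(a^2)\prod_l a_l$. So the left side tends to $\text{const}\cdot Z[S_{a_1},\dots,S_{a_N}]/\Delta(a^2)$.

The right side is a ratio of alternants in the variables $v=e^{-\delta w}$, where $w$ runs through the list $\mathbf{w}=(a,-a,c)$. The exponents are $0,\dots,N$ and $L+N+1,\dots,L+2N$. Within each of these two groups, pass by column operations from powers of $v$ to powers of $1-v$. The limit is $\text{const}\cdot\mathcal{D}/\Delta(\mathbf{w})$, where
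\[
\mathcal{D} = \det\big[\,1,w,\dots,w^N,\ e^{-mw},we^{-mw},\dots,w^{N-1}e^{-mw}\,\big]_{w \in \mathbf{w}} .
\]
Multiply row $w$ by $e^{mw/2}$. The functions $\varphi^\eps_p(w)=w^p(e^{mw/2}+\eps(-1)^pe^{-mw/2})$ have parity $\eps$. Up to a constant factor, the columns may be replaced by $\varphi^\pm_p$ for $p<N$ and by $\varphi^+_N+\varphi^-_N$. Replace the rows $\pm a_l$ by their half-sum and half-difference. The determinant becomes
\[
\det\begin{pmatrix} A_+ & 0 & u_+ \\ 0 & A_- & u_- \\ r_+ & r_- & v_++v_- \end{pmatrix}
= \sum_\eps \det A_{-\eps}\, \det\begin{pmatrix} A_\eps & u_\eps \\ r_\eps & v_\eps \end{pmatrix},
\]
where the last matrix is $[\varphi^\eps_p(w)]$ with $w \in (a,c)$ and $0 \le p \le N$. Hence
\[
\mathcal{D}=\text{const}\cdot e^{m|a|}\Delta(a)^2\prod_l(c-a_l)\sum_\eps d_\eps(a,c)d_{-\eps}(a).
\]
As $\Delta(\mathbf{w})=\pm\Delta(a^2)^2\prod_l 2a_l(c^2-a_l^2)$, this is~\eqref{eq:factor} up to a constant. Letting $m \to \infty$ with $c>0$ fixes the constant.

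Finally, $\PP(M \le m)$ is positive and increasing in $c$, and $d_\eps(a,c) \to d_\eps(a)$ as $c \to +\infty$.
\end{proof}

\subsection{Hankel operators} \label{sec:hankel}

For $0<R<\min a_r$ define
\begin{equation} \label{eq:U}
U(w) = e^{-mw}\prod_{r=1}^N \frac{a_r+w}{a_r-w}, \qquad h(x) = \frac{1}{2\pi\im}\int_{R\Gamma} U(w)e^{-wx}\, \dx w .
\end{equation}
Let $H$ be the operator on $L^2(0,\infty)$ with kernel $h(x+x')$. We show below that $1 \pm H$ are invertible. Set
\begin{equation} \label{eq:PQ}
\rho_\eps = (1+\eps H)^{-1}h, \qquad P_\eps(w) = 1-\eps\int_0^\infty e^{-wx}\rho_\eps(x)\, \dx x, \qquad Q_\eps(w) = P_\eps(-w)+\eps U(w)P_\eps(w).
\end{equation}
The function $P_\eps$ is rational and is understood through its continuation. Our formulae involve
\begin{equation} \label{eq:Lambda}
\begin{split}
T_\eps(z,y) &= zQ_{-\eps}(z)P_\eps(y)+yQ_\eps(z)P_{-\eps}(y), \\
W_\eps(z) &= \frac{zQ_{-\eps}(z)Q_\eps(c)-cQ_\eps(z)Q_{-\eps}(c)}{z^2-c^2}, \\
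\Lambda(z,y) &= \frac z2 \sum_\eps T_{-\eps}(z,y)\left( \frac{Q_\eps(c)T_\eps(z,y)}{y^2-z^2}+P_\eps(y)W_\eps(z) \right).
\end{split}
\end{equation}
We abbreviate $d_\eps=d_\eps(a)$. The following lemma is a calculation with Christoffel-type transformations.

\begin{lem} \label{lem:hankel}
We have $d_\eps=\det(1+\eps H) \ne 0$ and $d_\eps(a,w)=d_\eps Q_\eps(w)$. Suppose further that the $a_r$ are distinct, that $y$ is one of them, and that $b$ is the list $a$ with $y$ removed. Then
\begin{equation} \label{eq:swap}
\frac{z(y+z)(y+c)}{(y-z)(z+c)}\, F(b,z) = d_+d_-\, \Lambda(z,y).
\end{equation}
\end{lem}

\begin{proof}
By continuity assume the $a_r$ distinct. Then $h(x)=\sum_i \gamma_ie^{-a_ix}$ with $\gamma_i=-\operatorname{Res}_{a_i}U$.

\emph{The determinant.} Multiply the matrix defining $d_\eps$ on the right by the inverse Vandermonde matrix. Its entries become $\delta_{ir}+\eps e^{-ma_i}\prod_{p \ne r}(a_i+a_p)/(a_p-a_r)$. After a diagonal conjugation they are $\delta_{ir}+\eps\gamma_i/(a_i+a_r)$. So $d_\eps=\det(1+\eps H)$, which is nonzero by Proposition~\ref{prop:M}.

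\emph{Adding a letter.} Expansion along the row of $w$ gives
\[
\frac{d_\eps(a,w)}{d_\eps} = \frac{\pi(w)+\eps e^{-mw}\pi(-w)}{\prod_r(w-a_r)} = \tilde P(-w)+\eps U(w)\tilde P(w).
\]
Here $\pi$ is a monic polynomial of degree $N$, and $\tilde P(w)=\pi(-w)/\prod_r(-w-a_r)=1-\eps\sum_i \kappa_i/(w+a_i)$ for some numbers $\kappa_i$. The left side has no pole at $a_i$, so $\kappa_i=\gamma_i\tilde P(a_i)$. This says that $\rho=\sum_i\kappa_ie^{-a_ix}$ solves $\rho=h-\eps H\rho$. Thus $\tilde P=P_\eps$.

\emph{Removing a letter.} Removing $y$ multiplies $\gamma_i$ by $(y-a_i)/(y+a_i)$. After conjugation by $\operatorname{diag}(y+a_i)$, this changes the matrix $\gamma_i/(a_i+a_r)$ by the rank one matrix $-\gamma_i/(y+a_r)$. Hence $d_\eps(b)=d_\eps P_\eps(y)$.

\emph{Adding two letters.} Let $Q^\circ_\eps(w)=d_\eps(b,w)/d_\eps(b)$, so that $Q^\circ_\eps(y)=1/P_\eps(y)$. Multiplication by $w$ sends column $p$ of sign $-\eps$ to column $p+1$ of sign $\eps$. Column operations therefore turn the last two columns in $d_\eps(b,u,w)$ into $Q^\circ_\eps(w)$ and $wQ^\circ_{-\eps}(w)$, each multiplied by $\prod_i(w-b_i)$. These vanish on $b$, so
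\begin{equation} \label{eq:two}
\frac{d_\eps(b,u,w)}{d_\eps(b)} = \frac{wQ^\circ_\eps(u)Q^\circ_{-\eps}(w)-uQ^\circ_{-\eps}(u)Q^\circ_\eps(w)}{w-u}.
\end{equation}
For $u=y$ this reads
\begin{equation} \label{eq:darboux}
(w-y)Q_\eps(w) = wQ^\circ_{-\eps}(w)-yQ^\circ_\eps(w)P_\eps(y)/P_{-\eps}(y).
\end{equation}
Combining~\eqref{eq:darboux} for the two signs gives $T_\eps(w,y)=(w+y)P_\eps(y)Q^\circ_\eps(w)$. In other words, $d_\eps(b,z)/d_\eps=T_\eps(z,y)/(z+y)$.

Now take $(u,w)=(c,z)$ in~\eqref{eq:two} and eliminate $Q^\circ_{-\eps}$ with~\eqref{eq:darboux}:
\begin{align*}
\frac{d_\eps(b,z,c)}{d_\eps}
&= \frac{(z^2-y^2)Q_\eps(z)T_\eps(c,y)-(c^2-y^2)Q_\eps(c)T_\eps(z,y)}{(z-c)(z+y)(c+y)} \\
&= \frac{z+c}{(z+y)(c+y)}\Big( Q_\eps(c)T_\eps(z,y)+(y^2-z^2)P_\eps(y)W_\eps(z) \Big).
\end{align*}
The second line uses $Q_\eps(c)T_\eps(z,y)-Q_\eps(z)T_\eps(c,y)=(z^2-c^2)P_\eps(y)W_\eps(z)$. Inserting both expressions into~\eqref{eq:factor} gives~\eqref{eq:swap}.
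\end{proof}

\section{The joint law at finite size} \label{sec:finite}

\subsection{The double contour integral}

Put
\[
\Omega_k(z,y) = \prod_{r=N-k+1}^{N} \frac{a_r^2-y^2}{a_r^2-z^2}, \qquad
\mathcal{J}[\mu] = \frac{d_+d_-}{(2\pi\im)^2}\int_{\im\R}\dx z\oint \dx y\ \Lambda(z,y)\, \frac{U(y)}{U(z)}\, \mu(z,y).
\]
The $y$ contour is a clockwise loop around the $a_r$ inside the wedge $|\arg y|<\pi/5$. The $z$ integral is a symmetric limit at infinity.

\begin{thm} \label{thm:finite}
For $0 \le k<N$ and $m>0$,
\begin{equation} \label{eq:finite}
\frac{\PP(K=k,\ M \in \dx m)}{\dx m} = \mathcal{J}\left[ \frac{\Omega_k}{z^2-a_{N-k}^2} \right], \qquad
\frac{\PP(K \ge k,\ M \in \dx m)}{\dx m} = \mathcal{J}\left[ \frac{\Omega_k}{z^2-y^2} \right].
\end{equation}
\end{thm}

\begin{proof}[Proof for distinct $a_r$]
Let $j=N-k$ and $E_j(z)=\prod_{r \ge j}(z^2-a_r^2)$. By Proposition~\ref{prop:array}, the first density is obtained by freezing $\lambda^j_1=m$ while keeping every $\lambda^r_1 \le m$. That is, we replace $\mathcal{T}_j$ by $\mathcal{T}^\circ_j$ in the computation of $F(a)$.

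By Lemma~\ref{lem:step}, after level $j$ we have the $t$-derivative at $0$ of a determinant with rows
\[
\frac{S_{a_l}+tg_j}{\prod_{l<r \le j}(a_l^2-a_r^2)}, \qquad l=j,\dots,1, \qquad g_j(x)=e^{-a_jx}.
\]
For $r>j$ let $g_r$ be the bounded solution of $g_r''-a_r^2g_r=g_{r-1}$ with $g_r(0)=0$. Applying the lemma at the remaining levels gives rows $(S_{a_l}+tE_{j+1}(a_l)g_N)/\prod_{r>l}(a_l^2-a_r^2)$. This is also correct for $l>j$, where $E_{j+1}(a_l)=0$. The density is therefore
\begin{equation} \label{eq:pj}
\frac{C(a)e^{-m|a|}}{\Delta(a^2)}\sum_{l=1}^N E_{j+1}(a_l)\, Z[S_{a_1},\dots,g_N,\dots,S_{a_N}],
\end{equation}
with $g_N$ in position $l$.

The sine transform of $e^{-a_jx}$ is elementary, and the sine transform diagonalizes the Dirichlet problems defining the $g_r$. Hence
\[
g_N(x) = \frac{1}{\pi\im}\int_{\im\R}\frac{z^2S_z(x)}{E_j(z)}\, \dx z .
\]
The symmetric truncations of this integral converge in $L^2(0,m)$, and $Z$ is a bounded linear functional of each argument. So we may take the integral outside $Z$.

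Put $y=a_l$, and let $b$ be the list $a$ with $y$ removed. Definition~\eqref{eq:F}, applied to the list $(b,z)$, gives
\begin{align*}
\frac{C(a)e^{-m|a|}}{\Delta(a^2)}\, Z[\dots,S_z,\dots]
&= F(b,z)\, e^{m(z-y)}\, \frac{y(y+c)}{z(z+c)}\prod_{r \ne l}\frac{(a_r-z)(a_r+y)}{(a_r+z)(a_r-y)} \\
&= \frac{\gamma_l}{2z\,U(z)}\, \frac{(y+z)(y+c)}{(y-z)(z+c)}\, F(b,z)
= \frac{\gamma_l\, d_+d_-\, \Lambda(z,y)}{2z^2\, U(z)} .
\end{align*}
The last equality is~\eqref{eq:swap}. Since $\gamma_l=-\operatorname{Res}_{a_l}U$, the sum over $l$ in~\eqref{eq:pj} is a clockwise integral in $y$. As $E_{j+1}(y)/E_j(z)=\Omega_k/(z^2-a_j^2)$, the first formula follows.

For the second formula, sum the identity
\[
\frac{\Omega_k}{z^2-a_{N-k}^2}=\frac{\Omega_k-\Omega_{k+1}}{z^2-y^2}
\]
over $k$. The term with $\Omega_N$ contributes nothing, because $\Omega_N$ cancels all the poles of $U(y)$.
\end{proof}

\subsection{An absolutely convergent form}

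We now separate the oscillating part of the integrand. This completes the proof of Theorem~\ref{thm:finite} and prepares the asymptotics. Suppressing $y$ from the notation, put
\begin{equation} \label{eq:tau}
\begin{split}
\tau_\eps(z) &= yP_\eps(z)P_{-\eps}(y)-zP_{-\eps}(z)P_\eps(y), \\
\upsilon_\eps(z) &= \frac{Q_\eps(c)\tau_\eps(z)}{y^2-z^2}-P_\eps(y)\, \frac{zP_{-\eps}(z)Q_\eps(c)+cP_\eps(z)Q_{-\eps}(c)}{z^2-c^2}.
\end{split}
\end{equation}
By~\eqref{eq:PQ} we have $T_\eps(z,y)=\tau_\eps(-z)+\eps U(z)\tau_\eps(z)$. Likewise the large bracket in~\eqref{eq:Lambda} equals $\upsilon_\eps(-z)+\eps U(z)\upsilon_\eps(z)$. Since $U(-z)=1/U(z)$,
\begin{equation} \label{eq:AB}
\begin{gathered}
\Lambda(z,y)/U(z) = A(z)U(z)+A(-z)U(-z)+B(z), \\
A(z) = -\frac z2\sum_\eps \tau_{-\eps}(z)\upsilon_\eps(z), \qquad
B(z) = \frac z2\sum_\eps \eps\big( \tau_{-\eps}(-z)\upsilon_\eps(z)-\tau_{-\eps}(z)\upsilon_\eps(-z) \big).
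\end{gathered}
\end{equation}

\begin{lem} \label{lem:AB}
Suppose that
\begin{equation} \label{eq:hyp}
|P_\eps(w)-1| \le \frac{D}{1+|w|} \quad (\Re w \ge 0), \qquad |Q_\eps(c)| \le D, \qquad |c\,(Q_+(c)-Q_-(c))| \le D .
\end{equation}
Let $|y| \ge R$ and $|\arg y| \le \pi/5$. Then $A(z)=O(|z|+|y|)$ for $\pi/3 \le |\arg z| \le \pi/2$, and $B(z)=O(|y|)$ for $z \in \im\R$. The implied constants depend only on $D$ and $R$.
\end{lem}

\begin{proof}
In these sectors $|y^2-z^2|$ is comparable to $|y|^2+|z|^2$, and $|z^2-c^2|$ is comparable to $|z|^2+c^2$. Also $\tau_\eps(z)=-zP_\eps(y)+O(|y|)$. It follows that $z\upsilon_\eps(z)=O(1)$, which gives the bound on $A$.

For $z \in \im\R$ the same estimates give
\[
B(z)=\tfrac12\sum_\eps \eps P_{-\eps}(y)\, z^2\big(\upsilon_\eps(z)+\upsilon_\eps(-z)\big)+O(|y|).
\]
From~\eqref{eq:tau},
\[
z^2\big(\upsilon_\eps(z)+\upsilon_\eps(-z)\big) = -2P_\eps(y)\, cQ_{-\eps}(c)\, \frac{z^2}{z^2-c^2}+O(|y|).
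\]
After summation over $\eps$, the main term is bounded by the last condition in~\eqref{eq:hyp}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:finite}]
The functions $h$ and $h'$ decay exponentially and $\rho_\eps=h-\eps H\rho_\eps$. An integration by parts then shows that~\eqref{eq:hyp} holds locally uniformly in $a$.

Both functions $\mu$ in~\eqref{eq:finite} are even in $z$ and $O(|z|^{-2})$. By evenness, the two terms containing $A$ contribute equally. In the sectors of Lemma~\ref{lem:AB} we have $AU\mu=e^{-mz}O(1/|z|)$, so Jordan's lemma lets us rotate their contour to $\mathcal{C}$. We then open the $y$ loop, using the exponential decay of $U(y)$. The result is
\begin{equation} \label{eq:split}
\mathcal{J}[\mu] = \frac{d_+d_-}{(2\pi\im)^2}\int_{R\Gamma}\dx y\ U(y)\left( 2\int_{\mathcal{C}}A(z)U(z)\, \mu\, \dx z+\int_{\im\R}B(z)\, \mu\, \dx z \right).
\end{equation}
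This converges absolutely and is continuous in $a$. The densities in~\eqref{eq:finite} are also continuous in $a$, being integrals of~\eqref{eq:array} over compact polytopes. So~\eqref{eq:finite} holds for all positive $a$.
\end{proof}

\section{Asymptotics in the critical window and the unbound phase} \label{sec:asym}

\subsection{The limiting density}

For $s \in \R$, replace~\eqref{eq:U} by
\[
U(w)=e^{w^3/3-sw}, \qquad h(x)=\frac{1}{2\pi\im}\int_\Gamma U(w)e^{-wx}\, \dx w=\Ai(s+x).
\]
Then $\det(1-H^2)=\FG(s)>0$ is the Tracy--Widom distribution function~\cite{tw}, so $1 \pm H$ are invertible. Define $\rho_\eps$ and the entire functions $P_\eps$, $Q_\eps$ by~\eqref{eq:PQ}, and define $\Lambda$ by~\eqref{eq:Lambda} with $c=\varpi$. For $\varpi=+\infty$, read $Q_\eps(c)=1$ and $W_\eps=0$, so that $\Lambda=zT_+T_-/(y^2-z^2)$. For $x>0$ set
\begin{equation} \label{eq:f}
f_\varpi(x,s) = -\frac{\FG(s)}{(2\pi\im)^2}\int_{\im\R}\dx z\int_\Gamma \dx y\ \Lambda(z,y)\, \frac{e^{y^3/3-xy^2-sy}}{e^{z^3/3-xz^2-sz}} .
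\end{equation}
The integral converges absolutely, because $\Lambda$ grows polynomially on these contours.

We return to $a_r=\frac12$ and $\sigma=2^{4/3}N^{1/3}$. Let $V$ be uniform on $[0,1)$ and independent of the weights, and put
\[
X_N = \frac{4(K+V)}{\sigma^2} = \frac{K+V}{(2N)^{2/3}}, \qquad \chi_N = \frac{M-4N}{\sigma}.
\]

\begin{thm} \label{thm:limit}
Let $c=c_N$ satisfy $\sigma c_N \to \varpi \in (-\infty,+\infty]$. Then $f_\varpi$ is a probability density on $(0,\infty)\times\R$, and the law of $(X_N,\chi_N)$ converges to it in total variation. Its second marginal has distribution function
\[
\Phi_\varpi(s)=\tfrac12\FG(s)\big(Q_+(\varpi)+Q_-(\varpi)\big).
\]
\end{thm}

\begin{proof}
Divide all weights by $\sigma$. We then apply Theorem~\ref{thm:finite} with $a_r=\sigma/2$, $c=\sigma c_N$ and $m=\sigma^2/4+s$, marking the resulting objects with $N$. Throughout, $N$ is large and estimates are uniform for bounded $s$ and $0 \le k \le x_0\sigma^2/4$, with $x_0$ fixed.

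\emph{Step 1: the symbol.} With $\varphi(u)=\log\frac{1+u}{1-u}-2u$ we have $U_N(w)=\exp(N\varphi(2w/\sigma)-sw)$. This tends to $U(w)$ locally uniformly, as $N=\sigma^3/16$. For $\theta \in \{\pm\pi/5,\pm\pi/3\}$ and some $\delta>0$,
\[
\frac{\dx}{\dx r}\Re\varphi(re^{\im\theta}) = \frac{2r^2(\cos3\theta-r^2\cos\theta)}{|1-r^2e^{2\im\theta}|^2} \le -\frac{\delta r^2}{1+r^2}.
\]
Let $w$ lie on one of these four rays, and put $r=2|w|/\sigma$ and $n=|w|/(1+r)$. Integrating gives $N\Re\varphi \le -\delta|w|n^2/6$. Also $k\log(1+r^2) \le 2kr^2/(1+r) \le 2x_0|w|n$. Since $n \ge \min(|w|/2,\sigma/4)$, we conclude that
\begin{equation} \label{eq:Ubound}
|U_N(w)|\, \big(1+4|w|^2/\sigma^2\big)^k = O(e^{-|w|})
\end{equation}
on $\mathcal{C}$ and on $R\Gamma$, for every fixed $R$.

\emph{Step 2: the functions $P$ and $Q$.} By~\eqref{eq:Ubound} we have $h_N \to h$ pointwise and $|h_N(x)|+|h_N'(x)|=O(e^{-Rx/2})$ for every $R$. Hence $H_N \to H$ in Hilbert--Schmidt norm. It follows that $d_+d_-=\det(1-H_N^2) \to \FG(s)$ and that $\rho_{\eps,N} \to \rho_\eps$ in $L^2$.

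The equation $\rho=h-\eps H\rho$ transfers the exponential bounds to $\rho_{\eps,N}$ and its derivative. So $P_{\eps,N} \to P_\eps$ and $Q_{\eps,N} \to Q_\eps$ locally uniformly, and the first bound in~\eqref{eq:hyp} holds uniformly in $N$. If $\varpi$ is finite, the other two bounds follow.

Suppose $\varpi=+\infty$. The equation for $\rho_\eps$ can be written, at finite $N$ and in the limit, as
\begin{equation} \label{eq:marchenko}
\rho_\eps(x) = \frac{1}{2\pi\im}\int_\Gamma U(v)P_\eps(v)e^{-vx}\, \dx v .
\end{equation}
For $\Re w<\frac12$ this gives $P_\eps(-w)=1+\frac{\eps}{2\pi\im}\int_\Gamma U(v)P_\eps(v)(w-v)^{-1}\dx v$. Continuing across $\Gamma$, we see that the same expression equals $Q_\eps(w)$ to the right of $\Gamma$. Therefore $Q_{\eps,N}(c)=1+O(1/c)$. So~\eqref{eq:hyp} again holds uniformly, and the second term of $\upsilon_\eps$ in~\eqref{eq:tau} tends to $0$.

In both cases $A_N$ and $B_N$ converge pointwise, for $z \ne 0$, to the functions $A$ and $B$ associated with the limiting $\Lambda$. They obey the bounds of Lemma~\ref{lem:AB} uniformly in $N$.

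\emph{Step 3: pointwise convergence.} Let $\mathcal{J}_\infty$ denote~\eqref{eq:split} with the limiting functions, with $R=1$, and with $\FG(s)$ in place of $d_+d_-$. For $k=\lfloor x\sigma^2/4 \rfloor$,
\[
\Omega_k = \left( \frac{1-4y^2/\sigma^2}{1-4z^2/\sigma^2} \right)^k \to e^{x(z^2-y^2)} .
\]
By Theorem~\ref{thm:finite}, the density of $(X_N,\chi_N)$ at $(x,s)$ is $-\mathcal{J}[\Omega_k/(1-4z^2/\sigma^2)]$.

On $\mathcal{C}$ and $\im\R$ we have $|1-4z^2/\sigma^2| \ge 1$. On $\im\R$ we also have $|1-4z^2/\sigma^2|^{k+1} \ge 1+x|z|^2$. Together with~\eqref{eq:Ubound} and Lemma~\ref{lem:AB}, this justifies dominated convergence in~\eqref{eq:split}. For $x>0$ the density thus tends to $-\mathcal{J}_\infty[e^{x(z^2-y^2)}]$. The Gaussian factor lets us rotate $\mathcal{C}$ back to $\im\R$, so
\begin{equation} \label{eq:fsplit}
f_\varpi(x,s) = -\mathcal{J}_\infty\big[e^{x(z^2-y^2)}\big].
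\end{equation}
In particular $f_\varpi \ge 0$.

\emph{Step 4: no mass is lost.} For $x \ge 0$ put $\Theta(x,s)=\mathcal{J}_\infty[e^{x(z^2-y^2)}/(z^2-y^2)]$. By Lemma~\ref{lem:AB} this converges absolutely, even at $x=0$. On the contours we have $\Re(z^2-y^2) \le -\cos(2\pi/5)$. So $\Theta$ is continuous in $x \ge 0$ and vanishes as $x \to \infty$. Since $-\partial_x\Theta=f_\varpi$ for $x>0$, we get $\int_0^\infty f_\varpi(x,s)\, \dx x=\Theta(0,s)$.

By the second formula in~\eqref{eq:finite} with $k=0$, the density of $\chi_N$ converges to $\Theta(0,s)$, boundedly on compact sets. By~\eqref{eq:factor} and Lemma~\ref{lem:hankel}, its distribution function is $\frac12d_+d_-(Q_{+,N}(c)+Q_{-,N}(c))$, which tends to $\Phi_\varpi(s)$. Hence
\[
\int_{s_1}^{s_2}\int_0^\infty f_\varpi(x,s)\, \dx x\, \dx s = \Phi_\varpi(s_2)-\Phi_\varpi(s_1).
\]
Proposition~\ref{prop:M} gives $0 \le \Phi_\varpi \le \FG$, so $\Phi_\varpi(-\infty)=0$. As $s \to +\infty$, the difference $P_\eps(w)-1$ decays faster than any exponential, locally uniformly in $w$. So $\Phi_\varpi(+\infty)=1$. Thus $f_\varpi$ has total mass one, and Scheff\'e's lemma gives convergence in total variation.
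\end{proof}

\begin{rem}
A diagonal argument now shows that $f_\varpi$ depends continuously on $\varpi \in (-\infty,+\infty]$ in total variation. In particular the family interpolates up to the unbound phase.
\end{rem}

\subsection{Painlev\'e II}

Put $q(s)=\frac12(\rho_+(0)+\rho_-(0))=((1-H^2)^{-1}h)(0)$. By~\cite{tw}, this is the Hastings--McLeod solution of $q''=sq+2q^3$, characterized by $q \sim \Ai$ at $+\infty$. The next proposition identifies the ingredients of~\eqref{eq:f} with the Flaschka--Newell Lax pair~\cite{fn}, in the form used in~\cite{br2,bai}. We include a proof to fix the normalization.

\begin{prop} \label{prop:lax}
We have $P_\eps \to 1$ as $s \to +\infty$, and
\begin{equation} \label{eq:laxP}
\partial_sP_\eps(w) = \frac w2\big(P_\eps(w)-P_{-\eps}(w)\big)+\eps qP_\eps(w).
\end{equation}
The functions $\alpha=\frac12(Q_++Q_-)$ and $\beta=\frac12(Q_+-Q_-)$ satisfy
\begin{equation} \label{eq:lax}
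\partial_s\binom{\alpha}{\beta} = \begin{pmatrix} 0 & q \\ q & -w \end{pmatrix}\binom{\alpha}{\beta}, \qquad
\partial_w\binom{\alpha}{\beta} = \begin{pmatrix} q^2 & -q'-wq \\ q'-wq & w^2-s-q^2 \end{pmatrix}\binom{\alpha}{\beta}.
\end{equation}
\end{prop}

\begin{proof}
Differentiate $\rho_\eps=h-\eps H\rho_\eps$ in $s$, and separately in $x$ followed by an integration by parts. This gives
\[
(1+\eps H)\partial_s\rho_\eps=\rho_\eps', \qquad (1-\eps H)\rho_\eps'=h'+\eps\rho_\eps(0)h .
\]
Since $(1-H^2)^{-1}$ is the average of $(1 \pm H)^{-1}$, we obtain $\partial_s\rho_\eps=\frac12(\rho_+'+\rho_-')+\eps q\rho_\eps$. The Laplace transform of this equation is~\eqref{eq:laxP}, and the $s$-equation in~\eqref{eq:lax} follows from~\eqref{eq:PQ}.

The two equations in~\eqref{eq:lax} are compatible because $q$ solves Painlev\'e II. So the difference of the two sides of the $w$-equation solves the $s$-equation. As $s \to +\infty$ we have $(\alpha,\beta)=(1,U(w))$ up to errors that, together with their $w$-derivatives, decay faster than any exponential. The difference therefore decays faster than any exponential too. The $s$-equation has bounded coefficients near $+\infty$, so the difference vanishes.
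\end{proof}

Thus $\Phi_\varpi(s)=\FG(s)\alpha(\varpi)$ is Baik's formula~\cite{bai} for the rank one BBP distribution, as expected from~\cite{br1}.

\section{The bound side and the wall} \label{sec:appl}

\subsection{Degeneration to a Brownian maximizer}

\begin{thm} \label{thm:bound}
Let $(X,\chi)$ have density $f_\varpi$. As $\varpi \to -\infty$, the law of
\[
\Big( 2\varpi^2X,\ \frac{\chi-\varpi^2}{\sqrt{2|\varpi|}} \Big)
\]
converges in total variation to the law with density $\Pi(\eta)\, e^{-\zeta^2/2}/\sqrt{2\pi}$, where $\Pi$ is given by~\eqref{eq:pi}.
\end{thm}

\begin{proof}
Write $\varpi=-b$. Fix $\eta>0$ and $\zeta \in \R$, and take $x=\eta/(2b^2)$ and $s=b^2+\sqrt{2b}\, \zeta$. The function $\Pi$ has integral $2-1=1$, so by Scheff\'e's lemma it suffices to prove pointwise convergence of the rescaled density. Put $\varkappa=e^{-2b^3/3}$. The symbol $\lesssim$ denotes inequality up to a factor $e^{O(b^2)}$.

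\emph{The error terms.} The Airy integral over the line $\Re w=b+1$ gives $|h(u)| \lesssim \varkappa e^{-(b+1)u}$. Hence $\|H\| \to 0$, the same bound holds for $\rho_\eps$, and $|P_\eps(w)-1| \lesssim \varkappa$ for $\Re w \ge -b$. Also $U(-b)=\varkappa^{-1}e^{O(b^{3/2})}$. So in $Q_\eps(-b)=\alpha+\eps\beta$ we have
\[
|\alpha| \lesssim 1, \qquad \beta=U(-b)(1+o(1)).
\]
Move the $y$ contour in~\eqref{eq:f} to $b\Gamma$. The function $\Lambda$ is linear in $(\alpha,\beta)$, and $|U(z)|=1$ on $\im\R$. If we replace $\alpha$ by $0$ and every other occurrence of $P_\eps$ by $1$, keeping $\beta$, then $\Lambda$ changes by an amount $\lesssim 1$ times a fixed polynomial in $|z|$ and $|y|$.

For $v \in \Gamma$ we have $\Re(v^3/3-v) \le -\frac23|v|$. So the integral of $|U(y)|$ times a polynomial over $b\Gamma$ is $\lesssim \varkappa$. The $z$ integral against $e^{xz^2}$ costs only a power of $b$. The total error in $f_\varpi$ is therefore $\lesssim \varkappa$, which is negligible.

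\emph{The main term.} After the replacement, $Q_+(c)+Q_-(c)=0$ and
\[
T_\eps=z+y+\eps U(z)(y-z), \qquad W_\eps=\eps\beta\Big( \frac1{z+b}-\frac{\eps U(z)}{z-b} \Big).
\]
This gives $\Lambda=-2\beta U(z)z^2(y+b)/(z^2-b^2)$. Since $\FG(s) \to 1$, the main term of $f_\varpi$ is $(2+o(1))I_1I_2$, where
\begin{align*}
I_1 &= \frac1{2\pi\im}\int_{\im\R}\frac{z^2e^{xz^2}}{z^2-b^2}\, \dx z = \frac1{2\sqrt{\pi x}}-\frac b2\, e^{xb^2}\erfc(b\sqrt x) = \frac b2\, e^{\eta/2}\, \Pi(\eta), \\
I_2 &= \frac{U(-b)}{2\pi\im}\int_{b\Gamma}(y+b)\, U(y)e^{-xy^2}\, \dx y .
\end{align*}
In $I_2$ move the contour to the line $y=b+\im t$. Then
\[
I_2 = \frac{e^{-\eta/2}}{2\pi}\int_\R(2b+\im t)\, e^{-\im t(\sqrt{2b}\, \zeta+2xb)-(b-x)t^2-\im t^3/3}\, \dx t
= (1+o(1))\sqrt{2b}\ e^{-\eta/2}\, \frac{e^{-\zeta^2/2}}{\sqrt{2\pi}},
\]
by the substitution $t \mapsto t/\sqrt{2b}$ and dominated convergence. Multiplying by the Jacobian $\sqrt{2b}/(2b^2)$ gives the stated density.
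\end{proof}

\subsection{A contact relation}

\begin{thm} \label{thm:wall}
For all $\varpi,s \in \R$,
\[
\lim_{x \downarrow 0}\sqrt{\pi x}\ f_\varpi(x,s) = \FG(s)\big( q^2\alpha(\varpi)-(q'+\varpi q)\beta(\varpi) \big) = \partial_\varpi\Phi_\varpi(s).
\]
\end{thm}

\begin{proof}
Write $c=\varpi$ and use~\eqref{eq:fsplit}. The integral over $\mathcal{C}$ stays bounded as $x \downarrow 0$, so only $B$ matters. Regrouping~\eqref{eq:tau} gives
\[
\upsilon_\eps(z) = P_\eps(z)\left( \frac{yQ_\eps(c)P_{-\eps}(y)}{y^2-z^2}-\frac{cQ_{-\eps}(c)P_\eps(y)}{z^2-c^2} \right)-\frac{zP_{-\eps}(z)Q_\eps(c)P_\eps(y)(y^2-c^2)}{(y^2-z^2)(z^2-c^2)} .
\]
As $z \to \pm\im\infty$ we thus have $z^2\upsilon_\eps(z) \to -T_\eps(c,y)$, and so $B(z) \to -\sum_\eps \eps P_{-\eps}(y)T_\eps(c,y)$.

Recall that $B=O(|y|)$ and that $\frac1{2\pi\im}\int_{\im\R}e^{xz^2}\dx z=\frac1{2\sqrt{\pi x}}$. Write $\langle\phi\rangle=\frac1{2\pi\im}\int_\Gamma U(y)\phi(y)\, \dx y$. Rescaling $z$ by $\sqrt x$ and using dominated convergence, we find that the limit in the theorem equals
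\begin{equation} \label{eq:wall}
\tfrac12\FG(s)\sum_\eps \eps\Big( cQ_{-\eps}(c)\, \langle P_+P_-\rangle+Q_\eps(c)\, \langle yP_{-\eps}^2\rangle \Big).
\end{equation}

It remains to evaluate the brackets. By~\eqref{eq:marchenko}, $\langle P_+P_-\rangle$ equals both $\rho_+(0)+\int\rho_+\rho_-$ and $\rho_-(0)-\int\rho_+\rho_-$. Hence it equals $q$. By~\eqref{eq:laxP},
\[
\partial_s(UP_+P_-)=-\tfrac y2U(P_+^2+P_-^2), \qquad \partial_s\big(U(P_+^2-P_-^2)\big)=2qU(P_+^2+P_-^2).
\]
The first identity gives $\langle y(P_+^2+P_-^2)\rangle=-2q'$. The second, integrated from $s=+\infty$, then gives $\langle y(P_+^2-P_-^2)\rangle=-2q^2$. So $\langle yP_\eps^2\rangle=-q'-\eps q^2$.

Substituting into~\eqref{eq:wall} proves the first equality of the theorem. The second is the $w$-equation in~\eqref{eq:lax}.
\end{proof}

\section{Conclusion and open directions} \label{sec:concl}

We end with three questions that the present results leave open.

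First, Barraquand and Le Doussal expect the family $f_\varpi$ to be universal, and in particular to govern the half-line KPZ equation at large times. Our argument takes place at zero temperature. A natural route to other models is to identify $f_\varpi$ with the law of the maximizer and the maximum in the half-space directed landscape of~\cite{dz}. We have neither used nor proved this identification.

Second, our estimates are locally uniform in $x$ and $s$, which suffices for total variation but not for moments. Convergence of $\mathbb{E}K/N^{2/3}$, and sharp tails for $X$, require control of~\eqref{eq:f} as $s \to -\infty$.

Third, our path starts on the wall. Starting it at distance of order $N^{2/3}$ should give a two-parameter family joining $f_\varpi$ to the full-space law of~\cite{mqr,sch}. That geometry lies outside Proposition~\ref{prop:array}, although the formulae of~\cite{zha} may reach it.

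\end{document}
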